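# Synthesizing Logic Programs of a Prescribed Form: Beth Definability for Instance-Closed Classes of Answer Set Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heuer and Wernhard characterized by a first-order entailment when, for given logic programs $P$ and $Q$, there is a program $R$ over given predicates such that $P\cup R$ and $P\cup Q$ are strongly equivalent. We extend their theorem to every recursively enumerable class of programs $R$ that is closed under instances. This covers restrictions on functions and constants, separate vocabularies for all four rule positions, safety, normality, tightness, and their combinations. The entailment is explicit and of polynomial size, and $R$ is extracted from a Craig-Lyndon interpolant. For function-free inputs, existence is coNEXPTIME-complete, and doubly exponential size of $R$ is sufficient and sometimes necessary. Without closure under instances, existence can be undecidable. For uniform equivalence of safe function-free programs, the theorem holds under tightness but fails in general, where existence is $\Sigma^0_2$-complete.

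## 1 Introduction

In answer set programming, a problem is written as a logic program whose stable models, or answer sets, represent the answers [10]. Two programs are *strongly equivalent* if one can replace the other inside any larger program without changing the answer sets [15]. This property can be verified with a classical first-order prover.

Heuer and Wernhard [12] moved from verification to synthesis. Given programs $P$ and $Q$, call $R$ a *solution* if $P\cup R$ and $P\cup Q$ are strongly equivalent. They express the existence of a solution over a given set of predicates as a first-order entailment, and they obtain a solution from a Craig interpolant.

Usually more than the predicates has to be controlled. Grounders require safe rules, and an application may need a program that is normal, tight, or free of certain function symbols. In [12], restricting functions is considered apparently impossible, because interpolants may then contain existential quantifiers. Safety, the form of rules, and uniform equivalence are left open. Passing a property from the inputs of interpolation to its output, as in [21], does not settle these questions. For example, normal programs $P$ and $Q$ may have a solution over the given predicates but no normal one (Example 12).

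We describe the desired class of solutions by a *format*, a set of definite clauses that says how rules may be assembled. Our results are as follows.

1. For every format there is an explicit entailment of polynomial size that characterizes the existence of a solution in the format, and a solution can be extracted by interpolation (Theorem 10). Formats describe exactly the nonempty recursively enumerable classes that are closed under instances (Theorem 5).
2. For function-free inputs, existence is coNEXPTIME-complete, like the verification of strong equivalence [7]. Solutions of doubly exponential size suffice and can be necessary (Theorem 13). Without closure under instances, decidability can fail (Proposition 14).
3. For uniform equivalence of safe function-free programs, the characterization holds under tightness (Theorem 16). Without tightness, no computable first-order characterization exists (Theorem 17).

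*Structure of the Paper.* Section 2 fixes notation and recalls the results we use. Section 3 develops interpolation and definability for formats, and Sect. 4 treats uniform equivalence. Related work and remaining questions are discussed in Sect. 5.

## 2 Background

### 2.1 Notation

*Formulas* belong to classical first-order logic without equality. *Functions* include constants, and *function-free* means that all functions are constants. For a unary predicate $U$, we write $U(\bar x)$ for $U(x_1)\land\dots\land U(x_n)$.

A *program* is a finite set of *rules*
$$A_1;\dots;A_k;\mathbf{not}\,A_{k+1};\dots;\mathbf{not}\,A_l\leftarrow A_{l+1},\dots,A_m,\mathbf{not}\,A_{m+1},\dots,\mathbf{not}\,A_n .$$
The four groups of atoms occupy the *positions* $h^+$, $h^-$, $b^+$ and $b^-$ (positive and negative head, positive and negative body). An atom $p(\bar t)$ in position $\pi$ is represented by the *element* $p_\pi(\bar t)$, an atom with a dedicated predicate $p_\pi$. We identify a rule with its set of elements.

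A rule is *safe* if all its variables occur in its positive body. It is *normal* if it has no negative head and at most one positive head atom. A *constraint* is a rule with an empty head. A program is *tight* if its predicates can be assigned levels such that, in each rule, the positive body predicates have lower levels than the positive head predicates.

### 2.2 The Classical Encoding of Strong Equivalence

Each program predicate $p$ has two classical copies $p^0$ and $p^1$. For an element $L=p_\pi(\bar t)$ and $w\in\{0,1\}$, define the literal $L^w$ as follows.

| $\pi$ | $h^+$ | $h^-$ | $b^+$ | $b^-$ |
|---|---|---|---|---|
| $L^w$ | $\lnot p^w(\bar t)$ | $p^1(\bar t)$ | $p^w(\bar t)$ | $\lnot p^1(\bar t)$ |

The encoding used in [12] can then be written as
$$\gamma^w(r)=\forall\bar x\,\lnot\bigwedge_{L\in r}L^w,\qquad \gamma(P)=\bigwedge_{r\in P}\big(\gamma^0(r)\land\gamma^1(r)\big).$$
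Let $\mathsf S$ be the conjunction of $\forall\bar x\,(p^0(\bar x)\to p^1(\bar x))$ for the finitely many program predicates under consideration. A structure *satisfies* $P$ if it satisfies $\mathsf S\land\gamma(P)$. It is *total* if it interprets each $p^0$ like $p^1$, and we then just speak of $p$.

**Proposition 1 ([11,12]).** *Programs $P$ and $Q$ are strongly equivalent iff $\mathsf S\land\gamma(P)\equiv\mathsf S\land\gamma(Q)$.*

Let $\mathsf{ren}(F)$ be $F$ with each $p^0$ replaced by $p^1$. A sentence $F$ is *total-closed* if $F\models\mathsf{ren}(F)$. An example is $\mathsf S\land\gamma(P)$. As observed in [12], $\mathsf{ren}$ preserves entailment and maps $\gamma^0(r)$ to $\gamma^1(r)$. Hence, for total-closed $F$,
$$F\models\gamma^0(r)\quad\text{implies}\quad F\models\gamma^1(r).\tag{1}$$

### 2.3 Definability and Ground Interpolation

We start from the following result.

**Theorem 2 (Heuer and Wernhard [12]).** *Let $P,Q$ be programs and let $V$ be a set of their predicates. The existence of a solution with predicates from $V$ and functions from $P\cup Q$ is characterized by a first-order entailment. If the entailment holds, a solution can be computed from a Craig-Lyndon interpolant.*

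Our proofs rest on two classical facts. By Herbrand's theorem, an unsatisfiable set of universal sentences has a finite unsatisfiable set of ground instances. By propositional Craig-Lyndon interpolation [16], from ground formulas with $A\models B$ one can compute a formula $J$ with $A\models J\models B$, in which an atom occurs only with polarities that it has in both $A$ and $B$.

## 3 Interpolation and Definability for Classes of Logic Programs

### 3.1 Describing Program Classes by Formats

A format assembles a rule element by element. Its clauses say which elements may be added and when the rule is complete. They can refer to choices made once for the whole program and to choices made once for each rule.

**Definition 3.** A *format* $M$ consists of a finite set $V$ of program predicates, a finite set $\Phi$ of functions, tuples of variables $\bar y$ (*program parameters*) and $\bar z$ (*rule parameters*), and a finite set of definite clauses. The clauses may use any functions and the following predicates:

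- the predicates $p_\pi$ for $p\in V$, in clause bodies only;
- for each $p_\pi$ a predicate $\mathsf{may}_{p,\pi}$ of the same arity, where $\mathsf{may}(p_\pi(\bar t))$ stands for $\mathsf{may}_{p,\pi}(\bar t)$;
- a nullary predicate $\mathsf{done}$, and auxiliary predicates used nowhere else.

Let $\Omega$ consist of $\Phi$ and the functions in the clauses, with a constant added if there is none. The formula $M[\bar u,\bar s]$ is obtained by conjoining the clauses, universally quantifying their non-parameter variables, and substituting $\bar u,\bar s$ for $\bar y,\bar z$.

A rule $r$ over $V$ and $\Phi$ is *admitted under* $\bar u$ if there are terms $\bar s$ and an enumeration $L_1,\dots,L_n$ of $r$ such that
$$M[\bar u,\bar s]\land L_1\land\dots\land L_{i-1}\models\mathsf{may}(L_i)\quad(1\le i\le n),$$
$$M[\bar u,\bar s]\land L_1\land\dots\land L_n\models\mathsf{done}.$$
The variables of $r$ and $\bar s$ are free here, so they behave like fresh constants. A program is *admitted* if all its rules are admitted under one tuple $\bar u$ of ground $\Omega$-terms.

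In the size of a format, arities are counted in unary.

**Example 4.** In the following formats, $\mathsf{done}$ and $\mathsf{may}(p_\pi(\bar x))$ are facts unless specified otherwise.

(i) *A vocabulary $V_\pi$ for each position.* Keep the fact $\mathsf{may}(p_\pi(\bar x))$ only for $p\in V_\pi$.

(ii) *At most $k$ atoms in position $\pi$.* Use rule parameters $z_j,\bar z_j$ for $1\le j\le k$, a constant $c_p$ for each $p\in V$, and the clauses
$$\mathsf{same}(x,x),\qquad \mathsf{may}(p_\pi(\bar z_j))\leftarrow\mathsf{same}(z_j,c_p),$$
where $\bar z_j$ is truncated to the arity of $p$.

(iii) *Safety.* For $f\in\Phi$ and $\pi\neq b^+$, use
$$\mathsf b(x_i)\leftarrow p_{b^+}(\bar x),\quad \mathsf b(x_i)\leftarrow\mathsf b(f(\bar x)),\quad \mathsf b(f(\bar x))\leftarrow\mathsf b(\bar x),\quad \mathsf{may}(p_\pi(\bar x))\leftarrow\mathsf b(\bar x).$$

(iv) *Tightness of $P\cup R$, for a given tight $P$.* Let $m$ be the number of predicates in $P$ or $V$. List $<$ and $\le$ on constants $0,\dots,m$ as facts. Use a program parameter $y_p$ for each predicate, a rule parameter $z$, and
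$$\mathsf{may}(p_{h^+}(\bar x))\leftarrow z\le y_p,\qquad \mathsf{may}(p_{b^+}(\bar x))\leftarrow y_p<z.$$
The body of the clause for $\mathsf{done}$ lists the conditions $y_q<y_p$ required by the rules of $P$.

These formats work with any enumeration that starts with the positive body. They can therefore be combined: rename parameters and all predicates other than the $p_\pi$ apart, and define $\mathsf{may}$ and $\mathsf{done}$ as the conjunctions of their copies. For instance, (i) and (ii) together describe normal programs and Horn programs. All these formats are function-free if $\Phi$ consists of constants.

A class $\mathcal C$ of programs over $V$ and $\Phi$ is *instance-closed* if, whenever $R\in\mathcal C$, it contains every program over $V$ and $\Phi$ whose rules are substitution instances of rules of $R$.

**Theorem 5 (Classes Described by Formats).** *A class of programs over $V$ and $\Phi$ is the class admitted by a format with this vocabulary iff it is nonempty, recursively enumerable and instance-closed.*

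*Proof.* Every format admits the empty program, and admission is recursively enumerable because entailment is. The entailments of Definition 3 are preserved by any substitution $\theta$. So if $r$ is admitted under $\bar u$, then so is each instance $r\theta$ over $\Phi$, with repeated elements dropped from the enumeration.

Conversely, let $\mathcal C$ have the three properties. Code terms, elements, rules and programs by ground terms over fresh functions, using numerals for variables, a function $\hat p_\pi$ for $p_\pi$, and lists for sets. Every recursively enumerable set of ground terms over a finite signature is definable by finitely many definite clauses [1]. So let $\mathsf{code}$ define the codes of members of $\mathcal C$.

Define list membership $\mathsf{mem}$ as usual. By recursion on term codes, define $\mathsf{val}(c,l,x)$ to say that $x$ results from the term coded by $c$ when the $i$-th variable is replaced by the $i$-th entry of the list $l$, for all $i$. Read $\mathsf{val}$ componentwise on tuples. With parameters $y$ and $z_1,z_2$, add
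$$\begin{aligned}
&\mathsf{may}(p_\pi(\bar x))\leftarrow\mathsf{mem}(\hat p_\pi(\bar c),z_1),\ \mathsf{val}(\bar c,z_2,\bar x).\\
&\mathsf{all}([\,]).\qquad \mathsf{all}([\hat p_\pi(\bar c)\mid l])\leftarrow\mathsf{val}(\bar c,z_2,\bar x),\ p_\pi(\bar x),\ \mathsf{all}(l).\\
&\mathsf{done}\leftarrow\mathsf{code}(y),\ \mathsf{mem}(z_1,y),\ \mathsf{all}(z_1).
\end{aligned}$$
Each member of $\mathcal C$ is admitted under its code. Now suppose that $r$ is admitted under $u$. The derivation of $\mathsf{done}$ shows that $u$ codes some $R_0\in\mathcal C$, and that the rule parameters give $r_0\in R_0$ and $\theta$ with $r_0\theta\subseteq r$. The clauses for $\mathsf{may}$ give $r\subseteq r_0\theta$. Thus every admitted program lies in $\mathcal C$. ∎

### 3.2 Craig Interpolation with a Prescribed Format

Given sentences $F$ and $G$, we seek an admitted program $R$ with $F\models\gamma(R)\models G$. An obstruction is a countermodel of $G$ that violates no admitted rule entailed by $F$.

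We describe such an obstruction by two formulas. The formula $\Delta$ describes the countermodel and records which literals $L^w$ hold in it. The formula $\Lambda$ runs the format on the corresponding elements, once for each value of the rule parameters. Whenever a run reaches $\mathsf{done}$, it demands a model of $F$ that violates the assembled rule. Different runs may need different models, so the rule parameters become additional arguments of the predicates.

Fix a format $M$, and let $L$ range over the elements $p_\pi(\bar x)$ with $p\in V$ and distinct variables $\bar x$. We prepare $F$ and $G$ as follows.

- Skolemize $F$ with fresh functions and conjoin all formulas $\forall\bar x\,(L\to L^0)$. Write the result as $\forall\bar x\,F_0$, with $F_0$ quantifier-free.
- Skolemize $\lnot G$ and replace every function outside $\Phi$ by a fresh one. Write the result as $K=\forall\bar x\,K_0$, with $K_0$ quantifier-free. Let $\Phi'$ consist of these fresh functions and one more fresh constant.

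No member of $\Phi'$ occurs in $F_0$ or $\Omega$. For rules $r$ and programs $R$ over $V$ and $\Phi$, we have
$$F\models\gamma^0(r)\quad\text{iff}\quad(\forall\bar x\,F_0)\land\textstyle\bigwedge r\ \text{ is unsatisfiable},\tag{2}$$
$$\gamma(R)\models G\quad\text{iff}\quad K\land\gamma(R)\ \text{ is unsatisfiable}.\tag{3}$$
In (2) the variables of $r$ are free. Both statements follow from the usual properties of Skolemization. For (2), note also that $p_\pi$ can be interpreted so that $L$ agrees with $L^0$.

**Definition 6.** For each $w\in\{0,1\}$ and each $p_\pi$, take a fresh predicate of the same arity, and write its atoms as $\mathsf{viol}_w(L)$. Consider the formulas

- (Λ1) the clauses of $M$,
- (Λ2) $\mathsf{viol}_w(L)\land\mathsf{may}(L)\to L$,
- (Λ3) $\mathsf{done}\to F_0$.

In them, replace every atom $q(\bar t)$ other than the $\mathsf{viol}$ atoms by $q_w(\bar z,\bar t)$, with $q_w$ fresh. Then universally quantify all variables except $\bar y$. Let $\Lambda$ be the conjunction of the results for $w=0$ and $w=1$.

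With a fresh unary predicate $U$, let $\Delta$ be the conjunction of the universal closures of

- (Δ1) $U(\bar x)\to U(f(\bar x))$ for $f\in\Phi\cup\Phi'$,
- (Δ2) $U(\bar x)\to K_0$, where $\bar x$ lists the variables of $K_0$,
- (Δ3) $U(\bar x)\land L^w\to\mathsf{viol}_w(L)$ for $L=p_\pi(\bar x)$ and $w\in\{0,1\}$.

Obtain $\Lambda^{\bar y}$ and $\Delta^{\bar y}$ by adding the arguments $\bar y$ to every atom. With a fresh unary predicate $W$, the entailment $\mathcal E(F,G,M)$ is
$$\bigwedge_{f\in\Omega}\forall\bar x\,\big(W(\bar x)\to W(f(\bar x))\big)\ \land\ \forall\bar y\,\big(W(\bar y)\to\Lambda^{\bar y}\big)\ \models\ \lnot\forall\bar y\,\big(W(\bar y)\to\Delta^{\bar y}\big).$$

Without program parameters this amounts to $\Lambda\models\lnot\Delta$. The formulas $\Lambda$ and $\Delta$ share only the $\mathsf{viol}$ predicates.

**Theorem 7 (Interpolation in a Format).** *Let $F$ be a total-closed sentence, $G$ a sentence and $M$ a format. Then $M$ admits a program $R$ with $F\models\gamma(R)$ and $\gamma(R)\models G$ iff $\mathcal E(F,G,M)$ holds. In that case such a program can be constructed effectively.*

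*Proof.* If the entailment holds, Herbrand's theorem provides an input for Procedure 8 below. By Proposition 9, the procedure returns a suitable program.

Conversely, let $R$ be as stated and admitted under $\bar u$. Suppose the entailment has a countermodel. The values of $\bar u$ lie in $W$. Fixing the arguments $\bar y$ to these values gives a model $\mathfrak A$ of $\Delta$ and of $\Lambda$ with $\bar u$ for $\bar y$. We derive a contradiction.

1. By (Δ1), $U$ is nonempty and closed under $\Phi\cup\Phi'$. By (Δ2), the structure induced on $U$ satisfies $K$.
2. By (3), that structure falsifies $\gamma(R)$. So there are $r\in R$, $w\in\{0,1\}$ and an assignment $\beta$ into $U$ under which $L^w$ holds for all $L\in r$.
3. As $r$ is over $\Phi$, its terms have values in $U$. By (Δ3), $\mathsf{viol}_w(L)$ holds under $\beta$ for all $L\in r$.
4. Let $\bar s$ and $L_1,\dots,L_n$ witness the admission of $r$. Interpret any further symbols in $\bar s$ arbitrarily, and let $\bar a$ be the value of $\bar s$. Interpret each predicate $q$ that was replaced in Definition 6 as $q_w(\bar a,\cdot)$. Then $M[\bar u,\bar s]$ holds under $\beta$, and so do the universal closures of (Λ2) and (Λ3).
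5. By induction on $i$, admission gives $\mathsf{may}(L_i)$, and step 3 with (Λ2) gives $L_i$. Hence $\mathsf{done}$ holds.
6. By (Λ3), $(\forall\bar x\,F_0)\land\bigwedge r$ holds under $\beta$. By (2), this contradicts $F\models\gamma^0(r)$. ∎

**Procedure 8 (Extracting an Admitted Program).**

*Input:* A finite unsatisfiable set of ground instances of the left side and the negated right side of $\mathcal E(F,G,M)$. The conjuncts are instantiated separately, those of $\Lambda^{\bar y}$ and $\Delta^{\bar y}$ with their guard $W(\bar y)$.

*Method:*

1. Evaluate $W(t)$ as true if $t$ is an $\Omega$-term and as false otherwise. Drop the closure axioms for $W$ and the instances with a false guard. Group the rest by the value $\bar u$ of $\bar y$. Choose an unsatisfiable group and erase the added arguments $\bar u$. Call the result $\Lambda_g\land\Delta_g$.
2. Simplify $\Delta_g$ in the same way, evaluating $U(t)$ as true iff $t$ is a term over $\Phi\cup\Phi'$. What remains are instances of $K_0$ and of $L^w\to\mathsf{viol}_w(L)$ over $\Phi\cup\Phi'$.
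3. Compute a Craig-Lyndon interpolant of $\Lambda_g$ and $\lnot\Delta_g$. Write it as $J=\bigwedge_j\lnot\bigwedge E_j$, where each $E_j$ is a set of $\mathsf{viol}$ atoms.
4. Split $\Lambda_g$ into *blocks* according to $w$ and the value $\bar s$ of $\bar z$. Within a block, read $q_w(\bar s,\bar t)$ as $q(\bar t)$. For each $j$ and each block, compute the least set $I\supseteq E_j$ closed under the block's instances of (Λ1) and (Λ2), and let $\rho$ be the set of elements in $I$.
5. For each $j$, choose a block for which $\mathsf{done}\in I$ and whose instances of $F_0$ are inconsistent with $\rho$. Call its data $w_j,\bar s_j,\rho_j$.
6. Let $\alpha$ replace each maximal subterm whose leading function is in $\Phi'$ by a variable, using one variable for each distinct such term.

*Output:* The program $R$ consisting of the rules $\alpha(\rho_j)$. It is admitted by $M$ and satisfies $F\models\gamma(R)\models G$.

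**Proposition 9.** *Procedure 8 can always be carried out, and its output has the stated properties.*

*Proof.* *The steps can be carried out.* Fixing truth values of atoms preserves unsatisfiability, and the chosen values satisfy the closure axioms. The groups in step 1 share no atoms, so one of them is unsatisfiable. In step 3 the shared atoms are $\mathsf{viol}$ atoms, which occur only negatively in $\Lambda_g$. Hence a conjunctive normal form of the interpolant has the stated shape.

Suppose that for some $j$ no block qualifies in step 5. Make exactly the $\mathsf{viol}$ atoms in $E_j$ true. In each block, make an element or an atom with a predicate of $M$ true iff it is in $I$. This satisfies (Λ1) and (Λ2). If $\mathsf{done}\notin I$, it also satisfies (Λ3). Otherwise the block's instances of $F_0$ have a model in which $\rho$ is true. Elements occur only negatively in $F_0$, so we can take all other elements to be false in that model. As blocks share only $\mathsf{viol}$ atoms, these assignments combine to a model of $\Lambda_g\land\bigwedge E_j$. This contradicts $\Lambda_g\models J$.

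*The output is admitted.* An element $L$ enters $\rho_j$ only through (Λ2), so $\mathsf{viol}_{w_j}(L)\in E_j$. This atom occurs in $\Delta_g$. Hence $L$ is over $\Phi\cup\Phi'$, and $\alpha(L)$ is over $\Phi$.

The map $\alpha$ commutes with all functions outside $\Phi'$. It therefore sends instances of $M[\bar u,\bar s_j]$ to instances of $M[\bar u,\alpha(\bar s_j)]$. Enumerate $\rho_j$ in the order in which its elements are derived in step 4, and apply $\alpha$ to the derivation. This shows that $\alpha(\rho_j)$ is admitted under $\bar u$.

*We have $F\models\gamma(R)$.* Likewise, $\alpha$ sends instances of $F_0$ to instances of $F_0$, and it preserves propositional unsatisfiability. By step 5 and (2), $F\models\gamma^0(\alpha(\rho_j))$. Now apply (1).

*We have $\gamma(R)\models G$.* Take a model of $K$, and expand it so that $\mathsf{viol}_w(L)$ agrees with $L^w$. It satisfies the simplified $\Delta_g$ and so falsifies $J$. Thus some $E_j$ is true, and $L^{w_j}$ holds for all $L\in\rho_j$. Since $\rho_j$ is an instance of $\alpha(\rho_j)$, the model falsifies $\gamma(R)$. Now apply (3). ∎

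No existential quantifiers arise in this construction. The relativization to $U$ keeps the forbidden functions of $F$ out of the ground interpolant, and those of $G$ become universally quantified variables.

### 3.3 Effective Definability within a Program Class

We can now state the main result.

**Theorem 10 (Effective Definability in a Format).** *Let $P,Q$ be programs, let $M$ be a format, and put*
$$F=\mathsf S\land\gamma(P)\land\gamma(Q),\qquad G=\big(\mathsf S\land\gamma(P)\big)\to\gamma(Q).$$

1. *The format admits a program $R$ such that $P\cup R$ and $P\cup Q$ are strongly equivalent iff $\mathcal E(F,G,M)$ holds.*
2. *In that case, Procedure 8 constructs such a program from a ground Craig-Lyndon interpolant.*
3. *The entailment is computable from $P,Q,M$ in polynomial time. If $P,Q,M$ are function-free, it states the unsatisfiability of a universal function-free sentence.*

*Proof.* Here $\mathsf S$ covers $V$ and the predicates of $P\cup Q$. By Proposition 1, $R$ is a solution iff $F\models\gamma(R)$ and $\gamma(R)\models G$. As $F$ is total-closed, claims 1 and 2 follow from Theorem 7 and Proposition 9.

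Definition 6 uses two copies of $F_0$ and $M$, one copy of $K_0$, and boundedly many axioms per symbol. Each atom gains at most $|\bar y|+|\bar z|$ arguments. Finally, $F$ is universal, and no existential quantifier of $\lnot G$ is in the scope of a universal one. So Skolemization introduces only constants. This proves claim 3. ∎

By Theorem 5, this applies to every nonempty recursively enumerable instance-closed class. The setting of Theorem 2 is the case where $\Phi$ consists of the functions of $P\cup Q$ and the format imposes no further condition. The position-constrained corollary of [12] concerns Example 4(i) under the restrictions $V_{h^+}\subseteq V_{b^-}$ and $V_{h^-}=V_{b^+}$, which are no longer needed.

**Remark 11.** Solutions can be enumerated, so *some* characterizing entailment can always be obtained by encoding a Turing machine. The same is true in the setting of Theorem 2. Such an encoding yields no decision procedure. The point of Theorem 10 is that the entailment is built directly from the inputs and stays function-free when they are. Note also that Theorem 7 allows any total-closed first-order background theory to be conjoined to $\mathsf S$. We use this in Sect. 4.

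**Example 12.** (i) Let $P=\{q(f(X))\leftarrow p(X).\ \ p(X)\leftarrow q(f(X)).\}$ and $Q=\{r(X)\leftarrow q(f(X)).\}$. With $\Phi=\emptyset$, a solution is $\{r(X)\leftarrow p(X).\}$.

(ii) Let $P=\{p(a)\leftarrow p(X).\}$ and $Q=\{p(a).\}$. Relative to $P$, the program $Q$ says $\exists x\,p(x)$, which does not mention $a$. Yet there is no solution with $\Phi=\emptyset$. A solution would hold in the total structure on $\{a,b\}$ with $p=\{a\}$, and hence in its restriction to $\{b\}$. With $a$ reinterpreted as $b$, that restriction satisfies $P$ but not $Q$.

(iii) Let $V=\{p,q\}$, let $Q=\{p\leftarrow\mathbf{not}\,a.\ \ q\leftarrow\mathbf{not}\,b.\}$, and let
$$P=\{\leftarrow a,b.\quad\leftarrow\mathbf{not}\,a,\mathbf{not}\,b.\quad p\leftarrow q,\mathbf{not}\,a.\quad q\leftarrow p,\mathbf{not}\,b.\}.$$
Both programs are normal, and $\{p;q.\}$ is a solution. With $p^1$ and $q^1$ true, any solution over $V$ must hold when exactly one of $p^0,q^0$ is true and must fail when neither is. No normal program behaves this way.

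### 3.4 Complexity and Size in the Function-Free Case

**Theorem 13 (Complexity and Size).** *Consider function-free $P$, $Q$ and $M$.*

1. *Existence of an admitted solution is coNEXPTIME-complete. Hardness holds for every fixed $M$.*
2. *If an admitted solution exists, one can be computed in doubly exponential time.*
3. *There are safe normal programs $P_n,Q_n$ with $O(n^2)$ symbols that have a safe normal solution over one predicate $p$ and the constants $0,1$, while every solution over this vocabulary has at least $2^{2^n-1}$ rules.*

*Proof.* (1) Satisfiability of universal function-free sentences is NEXPTIME-complete [14]. With Theorem 10 this gives the upper bound.

For hardness we may assume, by definitional clausification, that the sentence is a set of clauses containing a constant. Let $P$ contain $\mathsf{dom}(c)$ for each constant $c$. For each clause, add the constraint that forbids its violation by values in $\mathsf{dom}$. Let $Q=\{q.\}$, with $q\notin V$ fresh. If the clauses are unsatisfiable, so is $P$, and the empty program is a solution. Otherwise $P\cup Q$ has a model. That model would satisfy any solution $R$, and making $q$ false in it would preserve $P\cup R$ but not $Q$.

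(2) Apply Procedure 8 to all ground instances, of which there are exponentially many. With truth tables, each step takes time at most exponential in the size of this input.

(3) Let $p$ and $o$ be $n$-ary. The program $P_n$ contains the facts $\mathsf{bit}(0)$ and $\mathsf{bit}(1)$, and two constraints forcing $o(0,\dots,0)$ to agree with $p(0,\dots,0)$. For $0\le i<n$, put
$$\bar s=(X_1,\dots,X_i,0,1,\dots,1),\qquad\bar t=(X_1,\dots,X_i,1,0,\dots,0).$$
Add four constraints, guarded by $\mathsf{bit}(X_1),\dots,\mathsf{bit}(X_i)$, that force $o(\bar t)$ to be the exclusive or of $o(\bar s)$ and $p(\bar t)$. Let $Q_n=\{\leftarrow o(1,\dots,1).\}$. Relative to $P_n$, it says that $p^1$ holds for an even number of bit tuples. One ground constraint for each subset of $\{0,1\}^n$ of odd size therefore gives a solution.

Let $R$ be any solution over the stated vocabulary. For $X\subseteq\{0,1\}^n$ of odd size, let $\mathfrak A_X$ be the total model of $P_n$ on $\{0,1\}$ with $p=X$. It violates some rule of $R$. There are $2^{2^n-1}$ such sets, so it suffices to show that no rule of $R$ is violated for two of them.

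Suppose $r\in R$ is violated in $\mathfrak A_X$ under $\beta$ and in $\mathfrak A_Y$ under $\beta'$. Let $\bar b$ lie in exactly one of $X$ and $Y$. Form a total structure on $\{0,1\}^2$ in which $0$ and $1$ denote $(0,0)$ and $(1,1)$. Let $p$ hold for a tuple iff its first projection lies in $X$, except that the truth value is reversed at the tuple whose two projections are both $\bar b$.

Each atom of $r$ has the same truth value in the two violations, since its position determines that value. Under $(\beta,\beta')$ it therefore avoids the exceptional tuple and keeps its value. So $r$ is violated in the new structure. But there $p$ holds for an even number of bit tuples, so the structure expands to a model of $P_n\cup Q_n$. This is a contradiction. ∎

We next examine the role of closure under instances. Call a rule over a binary predicate $e$ and no functions *forest-shaped* if its atoms, read as edges of an undirected multigraph on its variables, form no cycle or loop.

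**Proposition 14.** *For function-free $P$ and $Q$, the existence of a solution in a class $\mathcal C$ is*

1. *decidable if $\mathcal C$ is a decidable instance-closed class of function-free programs;*
2. *undecidable if $\mathcal C$ is the class of programs of forest-shaped rules.*

*Proof.* (1) Let $R\in\mathcal C$ be a solution. By (3) and Herbrand's theorem, the ground instances of $\gamma(R)$ over the constants $\Phi\cup\Phi'$ are inconsistent with $K$. So the instances of $R$ over $\Phi$ and $|\Phi'|$ fixed variables also form a solution in $\mathcal C$. There are finitely many programs of this kind, and each can be tested.

(2) Take a deterministic Turing machine with a two-way tape. Let cell symbols include the head and state, so that a step is given by a local function $\delta(a,b,c)$. We use a definite program $P_0$ in which $\mathsf{cell}_a(O,T,X)$ describes cell $X$ at time $T$, both measured along $e$ from an origin $O$. It sets up the empty tape at time $O$ using the transitive closure of $e$, has one rule for each value of $\delta$, and derives $h$ from any halting symbol. On $\mathbb Z$, with $e$ the successor relation, $P_0$ derives $h$ iff the machine halts. Put
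$$P=P_0\cup\{e(d,d)\leftarrow h.\},\qquad Q=\{\leftarrow h.\},$$
where $d$ is a constant.

If the machine halts, $h$ follows from an $e$-path of some finite length $n$. Then $\{\leftarrow e(X_0,X_1),\dots,e(X_{n-1},X_n).\}$ is a solution. It follows from $P\cup Q$, and it excludes $h$ because $h$ creates a loop.

Suppose the machine does not halt and $R$ is a forest-shaped solution. The one-element structure with all atoms true satisfies $P$ but not $Q$. So it violates some $r\in R$, which can use only the positions $b^+$ and $h^-$. Since $r$ is a forest, its variables can be mapped to $\mathbb Z$ so that all its atoms are true. Hence $r$ is violated in the least model of $P_0$ over $\mathbb Z$ with successor $e$, taken as a total structure. But that structure satisfies $P\cup Q$. ∎

## 4 Definability under Uniform Equivalence

In this section all programs are safe and function-free, and infinitely many constants are available. Programs $P_1$ and $P_2$ are *uniformly equivalent* if $P_1\cup D$ and $P_2\cup D$ have the same answer sets for every finite set $D$ of ground facts [5,7].

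For sets $H\subseteq T$ of ground atoms, write $(H,T)\models P$ if $\gamma(P)$ holds when $H$ interprets the predicates $p^0$ and $T$ the predicates $p^1$. By safety, unused constants do not affect this relation. The set $T$ is an *answer set* of $P$ if $(T,T)\models P$ and no $H\subsetneq T$ has $(H,T)\models P$. Answer sets are finite.

### 4.1 Tight Programs

Call $(H,T)$ *close* if $T$ is finite and $|T\setminus H|\le1$. The next lemma combines the model-theoretic view of uniform equivalence [5,7] with the level argument behind Fages' theorem [9].

**Lemma 15.** *Two tight programs are uniformly equivalent iff they are satisfied by the same close pairs.*

*Proof.* Let $T$ be finite. Then $(T,T)\models P$ iff $T$ is an answer set of $P\cup T$. For $A\in T$, we have $(T\setminus\{A\},T)\models P$ iff $(T,T)\models P$ and $T$ is not an answer set of $P\cup(T\setminus\{A\})$. This proves one direction.

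For the other, let $(H,T)\models P$ with $H\subsetneq T$, and choose $A\in T\setminus H$ of least level. Suppose $(T\setminus\{A\},T)$ violates a ground instance of a rule of $P$. Since $(T,T)$ satisfies that instance, $A$ is in its positive head. Its positive body atoms lie in $T$ and have lower level than $A$, so they lie in $H$. Then $(H,T)$ violates it too, which is impossible. Hence $(T\setminus\{A\},T)\models P$. If $D\subseteq H$, then also $D\subseteq T\setminus\{A\}$. So the close pairs satisfying $P$ determine the answer sets of each $P\cup D$. ∎

**Theorem 16 (Uniform Definability for Tight Programs).** *Let $P\cup Q$ be tight. Let $M$ be a function-free format that admits only safe programs $R$ for which $P\cup R$ is tight. The existence of an admitted $R$ such that $P\cup R$ and $P\cup Q$ are uniformly equivalent is characterized by a first-order entailment computable in polynomial time. The problem is in coNEXPTIME, and Procedure 8 constructs $R$.*

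Such formats are provided by Example 4(iii) and (iv).

*Proof.* With a fresh binary predicate $\approx$, let $N$ be a universal sentence that says:

- $\approx$ is a congruence for all $p^0$ and $p^1$;
- distinct constants of $P$, $Q$ and $\Phi$ are not related by $\approx$;
- up to $\approx$, there is at most one pair $(p,\bar x)$ with $p^1(\bar x)\land\lnot p^0(\bar x)$.

This sentence has polynomial size and is total-closed.

Two programs over these symbols are satisfied by the same close pairs iff their encodings are equivalent under $N\land\mathsf S$. Indeed, a close pair satisfies $N\land\mathsf S$ with $\approx$ as identity. Conversely, take a model of $N\land\mathsf S$ that satisfies one program and violates the other. Restrict it to the values of the constants and of a violating assignment, factor by $\approx$, and name the unnamed members by fresh constants. The result is a close pair that distinguishes the programs.

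By Lemma 15, the proof of Theorem 10 now applies with $N\land\mathsf S$ in place of $\mathsf S$. The complexity bound follows as in Theorem 13. ∎

### 4.2 Programs with Positive Recursion

A single positive cycle between two predicates is enough to rule out such a characterization.

**Theorem 17 (Uniform Definability in General).** *The following problem is $\Sigma^0_2$-complete, even for normal $P$ and $Q$: given $P$, $Q$ and $V$, is there a program $R$ over $V$ and the constants of $P\cup Q$ such that $P\cup R$ and $P\cup Q$ are uniformly equivalent? In particular, the problem has no computable reduction to first-order entailment.*

*Proof.* The condition has the form "there is $R$ such that for all $D$", followed by a decidable property. So it is in $\Sigma^0_2$. For hardness we use the $\Sigma^0_2$-complete problem of whether a Turing machine halts on only finitely many inputs [19].

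*Encoding the machine.* Form a nondeterministic machine that guesses an input, each in exactly one way, and then runs the given machine. Its halting computations have finitely many lengths iff the given machine halts on finitely many inputs.

The *$n$-path* is the structure on $\{0,\dots,n\}$ with the constant $0$, the successor relation $\mathsf{succ}$, and $\mathsf{last}=\{n\}$. Describe the computation table by a set $\varphi$ of function-free clauses, with predicates $\mathsf{cell}_a(T,X)$ and a unary predicate for the binary choice made at time $T$. The clauses set up the initial row, propagate cell contents, forbid a halting state at any time with a successor, and forbid a non-halting state at the last time. The predicates $\mathsf{succ}$ and $\mathsf{last}$ occur only in premises, that is, negatively. Call $n$ *good* if the $n$-path expands to a model of $\varphi$. Then $n$ is good iff some computation halts after exactly $n$ steps.

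*The programs.* The program $P$ contains safe *input constraints* expressing that

- $\mathsf{reach}$ contains $0$ and is closed under $\mathsf{succ}$;
- $\mathsf{lt}$ contains $\mathsf{succ}$ and is transitive and irreflexive;
- the clauses of $\varphi$ hold for all values in $\mathsf{reach}$.

None of these predicates occurs in a head. In addition, $P$ contains
$$a\leftarrow m(X).\qquad m(X)\leftarrow a,\mathsf{succ}(X,Y).\qquad m(X)\leftarrow a,\mathsf{last}(X).$$
$$\leftarrow\mathsf{reach}(X),\mathsf{last}(X),\mathsf{reach}(Y),\mathbf{not}\,m(Y).\tag{4}$$
Let $Q=\{a\leftarrow\mathsf{reach}(X),\mathsf{last}(X).\}$ and $V=\{a,\mathsf{succ},\mathsf{last}\}$. We show that a suitable $R$ exists iff only finitely many $n$ are good.

*Finitely many good numbers give a program.* For each good $n$, let $R$ contain
$$a\leftarrow\mathsf{succ}(0,X_1),\dots,\mathsf{succ}(X_{n-1},X_n),\mathsf{last}(X_n),$$
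read as $a\leftarrow\mathsf{last}(0)$ for $n=0$. Fix $D$. Both $P\cup Q\cup D$ and $P\cup R\cup D$ consist of definite rules and constraints. Their only candidate answer sets are the least models $T_Q$ and $T_R$ of their definite rules. If $D$ violates an input constraint, neither is an answer set. Otherwise the rule of $Q$ applies whenever a rule of $R$ does, so $T_R\subseteq T_Q$. If the two sets are equal, we are done.

If they differ, then the rule of $Q$ applies and $a\notin T_R$. So $T_R$, and hence $D$, contains no $m$-atom, and $T_R$ violates (4). Suppose $T_Q$ satisfies (4). Then every member of $\mathsf{reach}$ has a successor or is in $\mathsf{last}$. As $\mathsf{succ}$ is finite and acyclic, a path of some length $n$ leads within $\mathsf{reach}$ from $0$ to a member of $\mathsf{last}$. Pull the other predicates of $\varphi$ back along this path. Since $\mathsf{succ}$ and $\mathsf{last}$ occur only negatively, this expands the $n$-path to a model of $\varphi$. So $n$ is good and $a\in T_R$, a contradiction. Thus neither program has an answer set.

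*A program bounds the good numbers.* Suppose $R$ is as required, with at most $k$ variables per rule, and some $n>k$ is good. Let $D$ describe an expansion of the $n$-path that satisfies $\varphi$, with $\mathsf{reach}$ true everywhere and $\mathsf{lt}$ the natural order. Then
$$T=D\cup\{a,m(0),\dots,m(n)\}$$
is an answer set of $P\cup Q\cup D$, and hence of $P\cup R\cup D$. Since $(D,T)\models P\cup D$, the pair $(D,T)$ violates a ground instance $\rho$ of a rule of $R$. Some $j\in\{1,\dots,n\}$ does not occur in $\rho$. Put
$$D'=D\setminus\{\mathsf{succ}(j-1,j),\mathsf{reach}(j),\dots,\mathsf{reach}(n)\},$$
$$T'=D'\cup\{a\}\cup\{m(i)\mid 0\le i\le n,\ i\neq j-1\}.$$
The set $D'$ satisfies the input constraints, and $T'$ is an answer set of $P\cup Q\cup D'\cup\{a\}$. By uniform equivalence, $(T',T')\models P\cup R$.

Now let $D'\subseteq H\subsetneq T'$ with $(H,T')\models P$. The rules for $a$ and $m$ force $H=D'$. But $(D',T')$ agrees with $(D,T)$ on the atoms of $\rho$, so it violates $R$. Hence $T'$ is an answer set of $P\cup R\cup D'$. The only answer set of $P\cup Q\cup D'$ is $D'$, a contradiction.

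The last claim of the theorem follows because first-order entailment is recursively enumerable. ∎

## 5 Conclusion

The definability theorem of Heuer and Wernhard [12] extends from predicate vocabularies to all recursively enumerable instance-closed classes of programs. From their work we take the problem, the encoding and the renaming argument (1). Subsequent work by Wernhard [22,23] constructs Craig-Lyndon and uniform interpolants in the propositional logic of here and there. His results on Horn and range-restricted interpolation [21] give sufficient conditions on the input formulas, whereas Theorem 7 gives a necessary and sufficient condition.

Recasting a propositional program without disjunction or negation was studied by Eiter et al. [6], and rewritability between classes of existential rules in [4,24]. For non-ground programs, Eiter et al. determined the complexity of strong equivalence and showed uniform equivalence undecidable [7], even for Horn programs with one negative constraint [8]. Theorem 17 places the corresponding synthesis problem one level higher in the arithmetical hierarchy.

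Several ingredients of Definition 6 and Procedure 8 have known antecedents. Relativization to $U$ is the device used to derive the Łoś-Tarski theorem from interpolation (see [3]). The safety format resembles the accessibility axioms of Benedikt et al. [2]. Using a separate model for each candidate head goes back to McKinsey's treatment of Horn sentences [17]. Collecting all permitted elements parallels Muggleton's bottom clauses under mode declarations [18], and step 6 of the procedure is the usual lifting of ground interpolants [13,20]. What we add is the indexing of both the format and the models of $F$ by parameters, which lets one small entailment handle all the restrictions together.

We have not implemented the construction. Arithmetic and equivalences that hide auxiliary predicates are not treated. Theorems 16 and 17 also leave one case of uniform equivalence open, in which $P\cup Q$ is tight but $P\cup R$ need not be.
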